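# $K^*$ contributions to the strangeness magnetic moment of the nucleon for arbitrary vertex form factors

Claude

*Autonomous unpublished manuscript*

## Abstract

Hadronic loop estimates of the nucleon's strangeness depend strongly on the $N\Lambda K^*$ form factor, and this dependence has so far been studied by scanning monopole cutoffs. We evaluate the $K$, $K^*$ and $K/K^*$ transition loops of the strangeness magnetic moment $\mu_s$ for arbitrary form factors, including the tensor coupling and all seagull terms. The result is a single integral over spacelike momenta with explicit rational kernels. It yields the optimal upper bound on $\mu_s$ over all $K^*$ form factors of modulus at most one. For the standard couplings and kaon cutoff, no such form factor cancels much more than half of the kaon loop, so the lattice value is out of reach. We also show that heavy vector mesons with a tensor coupling do not decouple when their cutoffs scale with their masses. Their sum converges if and only if their squared couplings are summable.

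## I. Introduction

The nucleon has no strange valence quarks, so its strange vector form factors probe the quark sea directly. Lattice QCD now gives their magnetic moment at physical quark masses and in the continuum limit, $\mu_s=-0.018(2)$ [1]. Which hadronic mechanism makes this number so small is less clear.

Fluctuations into a kaon and a hyperon [2] give a moment of the right sign, but about ten times too large for the usual cutoffs. Heavier states might compensate it, as they do in the quark model of Geiger and Isgur [3]. Barz et al. [4] added the $K^*$ to the hadronic loop model and found very large contributions. Following a suggestion in Ref. [5], Forkel, Navarra and Nielsen [6] scanned the monopole cutoff and the couplings numerically. They showed that soft form factors reduce the $K^*$ loop by more than an order of magnitude, and concluded that a slow convergence of the sum over states was no longer excluded.

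Carvalho et al. [7] continued this scan and noted that a much larger $K/K^*$ transition coupling could reverse the sign of the magnetic form factor. The closest analytic results are those of Hannelius, Riska and Glozman [8], who gave Feynman parameter integrals for the analogous quark-level loops, with monopole form factors and without the tensor coupling. Later nonlocal chiral calculations [9] use pseudoscalar mesons and a dipole regulator.

These studies leave open what the $K^*$ can contribute when the shape of its form factor is unknown, and whether soft form factors make the sum over states converge. We answer both questions for $\mu_s$ in the model of Refs. [4,6]. Our tools are standard: the constant-field method [10], and the hyperspherical representation familiar from lepton magnetic moments [11]. To our knowledge, the general kernel, the bound and the heavy-mass limit are new.

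## II. The loop model in an external field

We write $M$, $m_Y$, $m_K$ and $m$ for the nucleon, $\Lambda$ hyperon, kaon and $K^*$ masses, with $m_Y>M$. The vertices are those of the amplitudes (A1)–(A4) of Ref. [6]. The kaon couples through $g_Ki\gamma_5F_K(k^2)$. A $K^*$ of momentum $k$ is absorbed with $g_vF_V(k^2)\Gamma_\alpha$ and emitted with $g_vF_V(k^2)\bar\Gamma_\alpha$, where

$$
\Gamma_\alpha=\gamma_\alpha+cT_\alpha,\qquad \bar\Gamma_\alpha=\gamma_\alpha-cT_\alpha,\qquad T_\alpha=i\sigma_{\alpha\nu}k^\nu,\qquad c=\frac{\kappa}{2M}. \tag{1}
$$

The strangeness current converts a $K$ into a $K^*$ with amplitude $(\lambda/m)\epsilon_{\mu\nu\alpha\beta}k_1^\nu k_2^\alpha\varepsilon^{*\beta}$. The estimate of Ref. [4] is $\lambda=1.84$.

We couple an external field $A_\mu$, with field strength $\mathcal F_{\mu\nu}$, to $\bar s\gamma_\mu s$. Let $\Pi=i\partial-QA$, with $Q=1$ for the hyperon and $Q=-1$ for the mesons. The $K^*$ line of the nucleon self-energy is the operator

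$$
g_v^2\,F_V(\Pi^2)\,\Gamma_\alpha(\Pi)\otimes\mathcal D^{\alpha\beta}\,\bar\Gamma_\beta(\Pi)\,F_V(\Pi^2), \tag{2}
$$

$$
(\mathcal D^{-1})_{\alpha\beta}=-(\Pi^2-m^2)g_{\alpha\beta}+\Pi_\alpha\Pi_\beta+iQg_*\mathcal F_{\alpha\beta}.
$$

The hyperon propagator stands at the position $\otimes$ in the product of Dirac matrices. The kaon line is analogous.

At first order in $A_\mu$, the variation of $F_V(\Pi^2)$ gives Ohta's seagull [12], that of $\Gamma$ and $\bar\Gamma$ gives the tensor contact term, and that of $\mathcal D$ gives the meson current. For $g_*=1$ these are exactly the amplitudes of Ref. [6]. We leave the gyromagnetic ratio $g_*$ free in the formulas and set $g_*=1$ in all numbers.

The form factors may be any real rational functions that vanish at infinity and have poles only at positive $k^2$. All loop integrals then converge.

In the Breit frame all meson lines carry the same energy $k^0$, and the hyperon poles lie at $k^0=E_N\pm E_Y$. They are on opposite sides of the imaginary axis whenever $E_N<m_Y$, that is, for

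$$
-q^2<4(m_Y^2-M^2)\simeq1.45\ \mathrm{GeV}^2 .
$$

In this range the contour can be rotated, and both strange form factors involve only the spacelike values $f_{K,V}(t)=F_{K,V}(-t)$, $t\ge0$. The timelike pole of the monopole, a concern raised in Ref. [6], therefore makes no separate contribution. For other shapes, such as Gaussians, we take the Euclidean integral as the definition of the loop.

## III. Dependence on the vertex form factors

We parametrize $t$ by $x\in(0,1)$ and use the abbreviations

$$
\begin{gathered}
z=1-x,\qquad y=xM,\qquad d=m_Y-M,\qquad b=m_Y+M,\\
\eta=m_Y-zM,\qquad \zeta=m_Y+zM,\qquad t=\frac{x(m_Y^2-zM^2)}{z},\qquad r=t+y^2=\frac{x\eta\zeta}{z},\\
D=t+m^2,\qquad D_K=t+m_K^2,\qquad R=My(2t+y^2)+t(3t+y^2).
\end{gathered}\tag{3}
$$

In Appendix A we show that $\mu_s=\mu_K+\mu_V+\mu_T$, where the kaon, $K^*$ and transition loops are

$$
\begin{aligned}
\mu_K&=-\frac{Mg_K^2}{16\pi^2}\int_0^1\frac{dx}{z}\,w_K\,f_K^2,\\
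\mu_V&=-\frac{Mg_v^2}{16\pi^2}\int_0^1\frac{dx}{z}\,(w_0+cw_1+c^2w_2)\,f_V^2,\\
\mu_T&=\frac{Mg_Kg_v\lambda}{16\pi^2}\int_0^1\frac{dx}{z}\,(w_3+cw_4)\,f_Kf_V .
\end{aligned}\tag{4}
$$

The kernels do not depend on the form factors:

$$
\begin{aligned}
w_K={}&\frac{2x\eta}{D_K},\qquad
w_3=\frac{2r\,(t-dy-y^2/3)}{mD_KD},\qquad
w_4=\frac{2r\,(t\eta-dy^2/3)}{mD_KD},\\[4pt]
w_0={}&\frac{4zy}{D}+\frac{2d(r+xy\zeta)}{m^2D}-\frac{2r}{D^2}\Big[g_*(2d+y)+(g_*-1)\frac{d(3t+y^2)}{3m^2}\Big],\\[4pt]
w_1={}&\frac{2x(r-2y\eta)}{D}+\frac{2r(by+2t)}{m^2D}\\
&+\frac{2r}{D^2}\Big[(1+3g_*)t-2g_*dy-(g_*-1)\frac{y^2}{3}+(g_*-2)\frac{R}{3m^2}\Big],\\[4pt]
w_2={}&\frac{2x\,[t\zeta+2zMy^2-r(M-2y)]}{D}\\
&+\frac{2r}{D^2}\Big[g_*t(m_Y+y)+\big(2m_Y+g_*(2M-m_Y)\big)\frac{y^2}{3}-2m_Ym^2\Big].
\end{aligned}\tag{5}
$$

No derivative of a form factor survives, although the seagull vertices contain such derivatives.

Equation (4) explains the strong cutoff dependence found in Ref. [6]. The monopole $f_V=(\Lambda^2-m^2)/(\Lambda^2+t)$ gives $\mu_V$ a double zero at $\Lambda=m$. At large $t$ one has $w_1\simeq2g_*t/m^2$, so that $\mu_V\simeq-g_*\kappa g_v^2\Lambda^2/(16\pi^2m^2)$ for large $\Lambda$.

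As an analytic check, take $m_Y=M$, $\kappa=0$, $g_*=1$ and $f_V=1$. Since $r\,dx/z=x\,dt$, the two remaining terms of $w_0$ cancel after a partial integration. This is the equal-mass cancellation observed in Ref. [8].

For a numerical check we use $g_K/\sqrt{4\pi}=-3.944$ and a kaon monopole with $\Lambda_K=1.2$ GeV. The couplings $(g_v/\sqrt{4\pi},\kappa)$ are $(-1.45,2.43)$ in the Nijmegen potential and $(-1.588,3.26)$ in the Bonn–Jülich potential, as quoted in Ref. [6]. Simpson's rule, applied by hand to the kernel values in Table I, gives the following results. Those of Ref. [6] are in parentheses.

| Couplings, $K^*$ cutoff | $\mu_K$ | $\mu_T$ | $\mu_V$ |
|---|---|---|---|
| Nijmegen, 1.2 GeV | −0.237 (−0.237) | 0.253 (0.253) | −0.185 (−0.180) |
| Bonn–Jülich, 2.2 GeV | −0.237 (−0.237) | 1.025 (1.023) | −4.24 (−4.149) |

The kaon and transition loops agree closely. The $K^*$ loop differs by 2–3%. We have not traced this difference, which is too small to affect the conclusions below.

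We now drop any assumption about the shape of $f_V$. By Eq. (4),

$$
\mu_V+\mu_T=\int_0^1dx\,\big(\mathcal Bf_V-\mathcal Af_V^2\big), \tag{6}
$$

$$
\mathcal A=\frac{Mg_v^2}{16\pi^2z}(w_0+cw_1+c^2w_2),\qquad
\mathcal B=\frac{Mg_Kg_v\lambda}{16\pi^2z}(w_3+cw_4)f_K .
$$

We require only $|f_V|\le1$ at spacelike momenta, which holds for the usual monopoles, dipoles and Gaussians. Maximizing the integrand at each $x$ gives

$$
\mu_s\le\mu_K+\mathcal S,\qquad \mathcal S=\int_0^1dx\,\Psi,\qquad
\Psi=\begin{cases}\mathcal B^2/(4\mathcal A), & |\mathcal B|<2\mathcal A,\\[2pt] |\mathcal B|-\mathcal A, & \text{otherwise.}\end{cases} \tag{7}
$$

The bound also covers all smaller values of $|g_v|$, since only the product $g_vf_V$ enters.

**The bound (7) is optimal**, even among rational form factors normalized on the mass shell. To see this, approximate the pointwise maximizer by a continuous function $\varphi$ that has $\sup|\varphi|<1$ and vanishes near $x=1$. This changes the integral (6) by an arbitrarily small amount.

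Next fix $\Lambda>m$ and set $\xi=1/(t+\Lambda^2)$. By the Weierstrass theorem, $\varphi/\xi$ is a uniform limit of polynomials $p(\xi)$ on $[0,\Lambda^{-2}]$. Both $\mathcal A\xi^2$ and $\mathcal B\xi$ are bounded, so the integrals (6) for $f_V=\xi p(\xi)$ converge to the one for $\varphi$.

Finally, add a multiple of $[(\Lambda^2-m^2)\xi]^n$ to impose $F_V(m^2)=1$. This function equals one on shell. On the spacelike axis its ratio to $\xi$ tends uniformly to zero as $n\to\infty$. Hence $\mathcal S$ is the exact supremum of $\mu_V+\mu_T$.

Table II lists the bound. With $\Lambda_K=1.2$ GeV and $\lambda=1.84$, every admissible $K^*$ form factor gives

$$
\mu_s\lesssim-0.13\quad\text{(Nijmegen)},\qquad \mu_s\lesssim-0.11\quad\text{(Bonn–Jülich)}. \tag{8}
$$

These limits are six to seven times the lattice value. The softer kaon vertex of Ref. [7], $\Lambda_K=0.9$ GeV, still leaves a factor of about three to four. Among the cases in Table II, the lattice value is allowed only when this soft vertex is combined with the largest couplings scanned in Ref. [6].

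The bound also limits the remedy considered in Ref. [7]. Both branches of Eq. (7) satisfy $\Psi(\mathcal A,\rho\mathcal B)\le\rho^2\Psi(\mathcal A,\mathcal B)$ for $\rho\ge1$. For the Nijmegen couplings and $\Lambda_K=1.2$ GeV, reaching the lattice value therefore requires $|\lambda|\gtrsim2.6$, whatever the $K^*$ form factor.

## IV. Contributions of heavier mesons

Equation (4) holds for any meson mass, so it can be used to examine the sum over excited states.

A common monopole cutoff does not suppress heavy mesons. On-shell normalization makes the form factor grow like the squared mass. For a pseudoscalar of mass $m_P\to\infty$, the first line of Eq. (4) then gives

$$
\frac{\mu_K}{m_P^2}\to-\frac{Mg_K^2}{8\pi^2}\int_0^1\frac{dx\;x\eta}{z\,(t+\Lambda^2)^2}<0. \tag{9}
$$

It is more natural to let the cutoff scale with the mass. For a vector meson we thus take $f_V(t)=\phi(t/m^2)$, with any fixed nonzero function obeying $|\phi(v)|\le\text{const}/(1+v)$. A monopole with $\Lambda=\alpha m$, $\alpha>1$, has $\phi=(\alpha^2-1)/(\alpha^2+v)$.

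Put $t=m^2v$, so that $dx/z=m^2x\,dv/r$. The ratios $t/r$, $y/r$, $t/D$ and $m^2/D$ are bounded. By Eq. (5), the functions $m^2xw_i/r$ with $i=0,1,2$ are therefore bounded uniformly in $v$ and in large $m$.

At fixed $v>0$ and $m\to\infty$ we have $x\to1$ and $r/t\to1$. The three functions tend to

$$
0,\qquad \frac{2[1+(4+3g_*)v+g_*v^2]}{(1+v)^2},\qquad \frac{2[(1+g_*)bv-d]}{(1+v)^2}.
$$

Dominated convergence now gives

$$
\lim_{m\to\infty}\mu_V=-\frac{\kappa g_v^2}{16\pi^2}\int_0^\infty dv\;\phi(v)^2\,
\frac{1-cd+[4+3g_*+(1+g_*)cb]\,v+g_*v^2}{(1+v)^2}. \tag{10}
$$

For $g_*\ge0$ and $0<\kappa\le2M/d\simeq10.6$, the fraction is positive for all $v>0$. **The limit is then strictly negative for every shape $\phi$.**

For the Nijmegen couplings and the ratio $\alpha=1.2/0.895$ of the soft form factor in Ref. [6], Eq. (10) gives $-0.38$. This is twice the contribution of the $K^*(892)$ itself. The limit vanishes at $\kappa=0$, in line with the suppression of heavy mesons expected in Ref. [8].

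Consider now a tower with masses $m_n\to\infty$, couplings $g_n$, and common $\phi$, $\kappa$ and $g_*$ in the above range. The ratio $\mu_V^{(n)}/g_n^2$ tends to a negative constant. Hence

$$
\sum_n\mu_V^{(n)}\ \text{converges}\quad\Longleftrightarrow\quad\sum_ng_n^2<\infty, \tag{11}
$$

and otherwise the sum diverges to $-\infty$.

Transitions to the kaon do not alter this criterion for a Regge spectrum, $m_n^2\ge\text{const}\cdot n$, with bounded $\lambda_n/m_n$. Since $f_K=O(1/t)$, Eq. (4) gives $\mu_T^{(n)}=O(g_nm_n^{-2}\ln m_n)$. For any $\epsilon>0$ this is bounded by $\epsilon g_n^2+C_\epsilon m_n^{-4}\ln^2m_n$, and the last term is summable.

## V. Summary and Conclusions

We have replaced the cutoff scan for the strangeness magnetic moment in the $K$–$K^*$ loop model by an exact formula for arbitrary form factors, Eqs. (4) and (5). It determines the largest possible compensation of the kaon loop by the $K^*$, Eq. (7). For the Nijmegen and Bonn–Jülich couplings this compensation falls well short of what the lattice result requires, so no choice of the $K^*$ form factor can close the gap.

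The small $K^*$ loop obtained with soft form factors is also no indication of convergence. With the same couplings and the same ratio of cutoff to mass, arbitrarily heavy vector mesons contribute more than the $K^*$. Convergence would have to come from falling couplings, from form factors that soften relative to the mass, or from cancellations against other types of states, as in Ref. [3].

Equations (4), (7) and (9)–(11) are exact within the model, whereas the numbers in Eq. (8) and Table II are quadrature estimates. The results refer to the gauging prescription (2). We have not treated the strangeness radius, excited hyperons, transitions between different vector mesons, or rescattering [13].

## Appendix A: Loop kernels

### 1. Constant field

Take a constant magnetic field in the rest frame of the nucleon, whose momentum is $P$, and let $\Phi=\sigma^{\mu\nu}\mathcal F_{\mu\nu}$. The part of the self-energy linear in the field determines the moment through $\bar u\Sigma^{(1)}u=(\mu_s/4M)\,\bar u\Phi u$.

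Each internal line is a straight-line phase times a translation-invariant kernel [10]. The phases cancel because the total strangeness is zero. Since $[\Pi_\mu,\Pi_\nu]=-iQ\mathcal F_{\mu\nu}$, the Fourier transforms of the kernels multiply as

$$
X_1\star X_2=X_1X_2-\tfrac{iQ}{2}\mathcal F_{\mu\nu}\,\partial^\mu X_1\,\partial^\nu X_2+O(\mathcal F^2). \tag{A1}
$$

A function of $\Pi^2$ acquires no linear term. In $F_V\star X\star F_V$ the two derivative terms cancel, leaving $F_V^2X$. The form factors therefore enter only as overall factors, and likewise for the kaon.

Let $\ell=P-k$, $Y=\not\ell+m_Y$ and $N=m_Y^2-\ell^2$. From $\not\Pi^2=\Pi^2-Q\Phi/2$, the hyperon propagator through first order is

$$
S=-\frac YN+\frac{X}{4N^2},\qquad X=C+2m_Y\Phi,\qquad C=\{\not\ell,\Phi\}. \tag{A2}
$$

With $\Delta=(\Pi^2-m^2)^{-1}$, the vector propagator through first order is

$$
\mathcal D_{\alpha\beta}=-\Delta g_{\alpha\beta}-2iQ\Delta^2\mathcal F_{\alpha\beta}+\frac{\Pi_\alpha\Delta\Pi_\beta}{m^2}-iQ(g_*-2)(\mathcal D\mathcal F\mathcal D)_{\alpha\beta}. \tag{A3}
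$$

For $g_*=2$ one verifies this using $[\Pi^2,\Pi_\beta]=-2iQ\Pi^\alpha\mathcal F_{\alpha\beta}$. The last term is the first-order correction in $g_*-2$.

The self-energy is $i\int d^4k/(2\pi)^4$ of the meson line with $S$ inserted. After the rotation this operation becomes $-(16\pi^2)^{-1}\int t\,dt\,\langle\cdots\rangle$, where the brackets denote the four-dimensional angular average. Also $k^2=-t$ and $\Delta=-1/D$.

### 2. Angular averages

Write $k^0=\omega=i\sqrt t\cos\theta$, so that $N=t+db+2M\omega$. The definition (3) of $t$ reads $t/x=t+db+xM^2$. It follows that

$$
N=\frac tx\,(1-2\beta\cos\theta+\beta^2),\qquad \beta=-\frac{iy}{\sqrt t},\qquad |\beta|<1 .
$$

The generating function and orthogonality of the Chebyshev polynomials give $\langle U_n(\cos\theta)/N\rangle=x\beta^n/t$.

Averages with $N^{-2}$ follow by differentiating with respect to $db$ at fixed $t$, using $\partial x/\partial(db)=-x^2/r$. Together with $x\,dt=r\,dx/z$, this gives the following replacement rules.

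| Weight | Measure replacing $t\,dt$ | $\omega$ | $\omega^2$ | $\omega^3$ |
|---|---|---|---|---|
| $1/N$ | $r\,dx/z$ | $y/2$ | $(y^2-t)/4$ | $(y^3-2ty)/8$ |
| $1/N^2$ | $x\,dx/z$ | $y$ | $(3y^2-t)/4$ | $(y^3-ty)/2$ |

Below, $\doteq$ denotes the coefficient of $\bar u\Phi u$ after averaging over the direction of $\mathbf k$. We put $\not n=\not k-\omega\gamma^0$, $s=\not n^2=k^2-\omega^2$ and $h^\alpha=\mathcal F^{\alpha\beta}k_\beta$. The Dirac algebra uses $\gamma^0u=u$, $[\gamma^0,\Phi]=0$, and

$$
\begin{gathered}
T_\alpha=\not k\gamma_\alpha-k_\alpha=k_\alpha-\gamma_\alpha\not k,\qquad \gamma_\alpha\Phi\gamma^\alpha=0,\qquad \gamma_\alpha C\gamma^\alpha=2C,\\
i\not h=\tfrac14[\Phi,\not n],\qquad \not n\Phi\not n\doteq-\tfrac s3,\qquad i\not h\not n\doteq-i\not n\not h\doteq\tfrac s3 .
\end{gathered}
$$

### 3. Field on the hyperon line

For the kaon, $i\gamma_5Xi\gamma_5=C-2m_Y\Phi\doteq-2(d+\omega)$. Its $1/N^2$ average is $-2\eta$. The kaon line itself has no linear term, so this gives $w_K$.

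For the $K^*$,

$$
\Gamma_\alpha X\bar\Gamma_\beta\Big(\!-g^{\alpha\beta}+\frac{k^\alpha k^\beta}{m^2}\Big)
=-2C-c\{\not k,C-2m_Y\Phi\}+c^2(k^2X-2\not kC\not k)+\frac{\not kX\not k}{m^2}.
$$

The required matrix elements are

$$
\begin{gathered}
C\doteq2(M-\omega),\qquad \{\not k,\Phi\}\doteq2\omega,\qquad \{\not k,C\}\doteq4\omega(M-\omega)-\tfrac43s,\\
\not k\Phi\not k\doteq\omega^2-\tfrac s3,\qquad \not kC\not k\doteq2M(\omega^2+\tfrac s3)-2k^2\omega .
\end{gathered}
$$

The $1/N^2$ rules turn this expression into

$$
a=-4zM+2c(2y\eta-r)-2c^2\big[t\zeta+2zMy^2-r(M-2y)\big]+\frac{2\zeta y^2-r(M-2y)}{m^2}. \tag{A4}
$$

### 4. Field on the $K^*$ line

Insert Eq. (A3) into Eq. (2), apply Eq. (A1), and use $\Gamma\cdot\Pi=\Pi\cdot\bar\Gamma=\not\Pi-Qc\Phi/2$. With $Y$ at the position $\otimes$ and the factor $g_v^2F_V^2$ removed, the linear term is $QL$, where

$$
L=-c\Delta^2I_1+\frac{c^2}{2}\Delta I_2-g_*\Delta^2I_3
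+\frac{\Delta^2}{m^2}\big[(g_*-1)I_4+(g_*-2)cI_5\big]-\frac{\Delta}{2m^2}(cI_6+W).
$$

The terms $I_1$ and $I_2$ come from $-\Gamma_\alpha\star\Delta\star\bar\Gamma^\alpha$. The third term of Eq. (A3) gives $I_6$, $W$ and one unit of $I_4$. The explicit field terms in Eq. (A3) give the rest.

With $Y'=\gamma_\alpha Y\gamma^\alpha=4m_Y-2\not\ell$ and $H_\alpha=i\sigma_{\alpha\mu}h^\mu$, these structures are

$$
\begin{aligned}
W&=i\mathcal F^{\alpha\beta}\gamma_\alpha Y\gamma_\beta=m_Y\Phi-\tfrac12C\doteq d+\omega,\\
I_1&=i(H_\alpha Y\bar\Gamma^\alpha+\Gamma_\alpha YH^\alpha)\\
&=i[\not h,Y+Y']+ic\big(2\{\not k\not h,Y\}+\not hY'\not k-\not kY'\not h\big)\doteq\tfrac23s(1+2cm_Y),\\
I_2&=i\mathcal F_{\mu\nu}\sigma_\alpha{}^{\mu}Y\sigma^{\alpha\nu}=i\mathcal F^{\alpha\beta}\gamma_\alpha Y'\gamma_\beta-\{\Phi,Y\}\doteq2m_Y,\\
I_3&=i\mathcal F^{\alpha\beta}\Gamma_\alpha Y\bar\Gamma_\beta\\
&=W+c\big(\{\not k,W\}+i[Y,\not h]\big)+c^2\big(\not kW\not k-i\{\not k\not h,Y\}\big)\\
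&\doteq d+\omega+c\big[2\omega(d+\omega)+\tfrac43s\big]+c^2\big[\tfrac13bs+d\omega^2+k^2\omega\big],\\
I_4&=i(\not hY\not k-\not kY\not h)\doteq\tfrac23ds,\\
I_5&=i(\not k\not hY\not k+\not kY\not k\not h)\doteq-\tfrac23s(2M\omega-k^2),\\
I_6&=\Phi Y\not k+\not kY\Phi\doteq2(b\omega-k^2).
\end{aligned}
$$

The $1/N$ rules give $s\to-(3t+y^2)/4$, $I_5\to R/6$ and

$$
I_3\to\bar I_3=d+\frac y2+c\Big(dy+\frac{y^2}6-\frac{3t}2\Big)-c^2\Big[\frac{t(m_Y+y)}2+\frac{(2M-m_Y)y^2}6\Big].
$$

Thus $L$ is replaced by

$$
\begin{aligned}
\bar L={}&\frac1{D^2}\Big[\frac{c(1+2cm_Y)(3t+y^2)}6-g_*\bar I_3+\frac{(g_*-2)cR-(g_*-1)d(3t+y^2)}{6m^2}\Big]\\
&+\frac1D\Big[\frac{c(by+2t)+d+y/2}{2m^2}-c^2m_Y\Big].
\end{aligned}\tag{A5}
$$

Adding the two insertions, with $Q=-1$ for the meson, we obtain

$$
w_0+cw_1+c^2w_2=-\frac{xa}{D}+4r\bar L .
$$

Collecting powers of $c$, and using $rz=x\eta\zeta$ in $w_0$, gives Eq. (5).

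### 5. Transition loop

In a constant field the transition vertex is $\pm i(\lambda/m)\tilde h^\beta$, with $\tilde h^\beta=\frac12\epsilon^{\alpha\beta\mu\nu}k_\alpha\mathcal F_{\mu\nu}$. It is already linear in the field, so all other factors are taken at zero field.

We have $\tilde h\cdot\Gamma=(1+c\not k)\,\gamma\cdot\tilde h$ and $(\gamma\cdot\tilde h)\gamma_5=\pm\frac14\{\Phi,\not k\}$. Up to an overall sign, one ordering of the mesons therefore gives $\lambda/(4mDD_K)$ times

$$
(1+c\not k)\{\Phi,\not k\}(m_Y-\not\ell)\doteq2\omega(d+ck^2)+(1+cd)\big(2\omega^2+\tfrac23s\big).
$$

The other ordering is the Dirac conjugate and contributes equally. The $1/N$ average of the right-hand side is

$$
-\big[t(1+c\eta)-dy-(1+cd)y^2/3\big],
$$

which yields $w_3+cw_4$. The overall sign is the phase convention for $g_Kg_v\lambda$, and we fix it as in Ref. [6]. The bound (7) does not depend on it.

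## Tables

**Table I.** The kernels (5) in GeV units, for $g_*=1$ and $(M,m_Y,m_K,m)=(0.939,1.116,0.495,0.895)$ GeV. For monopoles, all integrands in Eq. (4) vanish at both endpoints, except that $w_1f_V^2/z\to2(\Lambda^2-m^2)^2/(m^2m_Y^2)$ as $x\to1$.

| $x$ | $t$ | $w_K$ | $w_0$ | $w_1$ | $w_2$ | $w_3$ | $w_4$ |
|---|---|---|---|---|---|---|---|
| 0.1 | 0.0502 | 0.1835 | 0.3643 | 0.0788 | −0.2638 | 0.0161 | 0.0069 |
| 0.2 | 0.1350 | 0.3840 | 0.5449 | 0.4779 | −0.5235 | 0.0963 | 0.0505 |
| 0.3 | 0.2693 | 0.5352 | 0.5559 | 1.452 | −0.5582 | 0.2731 | 0.1682 |
| 0.4 | 0.4776 | 0.6118 | 0.4538 | 3.201 | −0.1788 | 0.5448 | 0.3825 |
| 0.5 | 0.8046 | 0.6159 | 0.3146 | 5.822 | 0.6911 | 0.8807 | 0.6893 |
| 0.6 | 1.339 | 0.5608 | 0.2038 | 9.381 | 1.991 | 1.238 | 1.062 |
| 0.7 | 2.289 | 0.4610 | 0.1600 | 14.16 | 3.563 | 1.575 | 1.463 |
| 0.8 | 4.276 | 0.3285 | 0.1929 | 21.49 | 5.222 | 1.864 | 1.855 |
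| 0.9 | 10.42 | 0.1726 | 0.2928 | 38.97 | 6.809 | 2.086 | 2.205 |

**Table II.** The optimal bound (7) for $\lambda=1.84$, evaluated from Table I by Simpson's rule. Because $\Psi$ changes branch between grid points, we estimate an uncertainty of about 0.01 in the last two columns.

| $\Lambda_K$ (GeV) | $(g_v/\sqrt{4\pi},\kappa)$ | $\mu_K$ | $\mathcal S$ | $\sup\mu_s$ |
|---|---|---|---|---|
| 1.2 | (−1.45, 2.43) | −0.237 | 0.105 | −0.13 |
| 1.2 | (−1.588, 3.26) | −0.237 | 0.129 | −0.11 |
| 1.2 | (−2.0, 4.0) | −0.237 | 0.185 | −0.05 |
| 0.9 | (−1.45, 2.43) | −0.116 | 0.044 | −0.07 |
| 0.9 | (−1.588, 3.26) | −0.116 | 0.065 | −0.05 |
| 0.9 | (−2.0, 4.0) | −0.116 | 0.114 | 0.00 |
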